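\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assume}{Assumption}
\newtheorem{algo}{Algorithm}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\prox}{prox}

\title{Gradient descent ascent in the nonconvex--strongly concave setting:\\
sharp step size ratio and complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We study proximal gradient descent ascent for minimax problems which are nonconvex in the primal variable and strongly concave, with condition number $\kappa$, in the dual one. The known global convergence results require a ratio of order $\kappa^2$ between the two step sizes, while order $\kappa$ is known to suffice locally. We prove that order $\kappa$ suffices globally, and we find the exact threshold for small steps. The proof regularizes the saddle function by a term built from two consecutive iterates. Under the Kurdyka--\L ojasiewicz property the whole sequence converges. We also determine the worst-case complexity of the method with the best constant step sizes. It is $\Theta(\kappa\eps^{-2})$ for an $\eps$-stationary point of the saddle function, and $\Theta(\kappa^{3/2}\eps^{-2})$ for an $\eps$-stationary point of the max function. The previous upper bound was $O(\kappa^2\eps^{-2})$ in both cases.

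\section{Introduction}

\subsection{Problem formulation and motivation}

The subject of this paper is the minimax problem
\begin{equation}\label{problem}
\min_{x\in\R^n}\max_{y\in\R^m}\ \cL(x,y):=g(x)+f(x,y)-h(y).
\end{equation}
The functions $g$ and $h$ are proper, convex and lower semicontinuous. The coupling function $f$ has an $L$-Lipschitz gradient and is $\mu$-strongly concave in $y$. In $x$ it is only $\ell$-weakly convex, which is automatic for $\ell=L$. We write $\kappa:=L/\mu$ and call $\Phi(x):=\max_y\cL(x,y)$ the \emph{max function}.

The basic method for \eqref{problem} is \emph{gradient descent ascent} (GDA). It performs simultaneously a proximal gradient descent step of size $\tau$ in $x$ and a proximal gradient ascent step of size $\sigma$ in $y$. It can diverge unless the descent is slower than the ascent. This raises two questions. How large must $\sigma/\tau$ be? And how many iterations does the method need when the step sizes are chosen in the best way?

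Let us review what is known. Lin, Jin and Jordan \cite{LJJ} proved that for $\sigma\asymp1/L$ and $\tau\asymp1/(\kappa^2L)$ the method finds a point with $\|\nabla\Phi(x)\|\le\eps$ in $O(\kappa^2\eps^{-2})$ iterations. Proximal and alternating versions were analysed in \cite{BB,CT,XZXL}, and convergence of the iterates under the Kurdyka--\L ojasiewicz (K\L) property was obtained in \cite{CZXL,CT}. All these results need a ratio at least of order $\kappa^2$. Li, Farnia, Das and Jadbabaie \cite{LFDJ} showed that order $\kappa$ is necessary and sufficient for \emph{local} convergence to a nondegenerate local minimax point, which left the global question open. Mahdavinia, Deng, Li and Mahdavi \cite{MDLM} proved that the bound of \cite{LJJ} is tight for the step sizes used there. For arbitrary constant step sizes their lower bound is $\Omega(\kappa\eps^{-2})$. To our knowledge, neither of the two gaps between $\kappa$ and $\kappa^2$ has been closed.

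Better bounds are available for other algorithms. An auxiliary smoothing sequence gives $O(\kappa\eps^{-2})$ \cite{YOLH}. Accelerated methods with inner loops reach the optimal order $\sqrt\kappa\,\eps^{-2}$ up to logarithms \cite{LJJ2,ZYGKH}. Our concern is the unmodified method.

The starting point is the analysis of the nonconvex proximal ADMM by Bo\c{t} and Nguyen \cite{BN}. There the dual step increases the augmented Lagrangian. They bound the dual increments by the primal ones through a one-step recursion, add the squared increments to the Lagrangian to make it decrease, and apply the K\L\ inequality to the result. We carry this scheme over to \eqref{problem}, with strong concavity in the role of their surjectivity assumption. It is essential to write a single recursion for the primal and dual increments together. The mixed derivatives of $f$ then cancel to leading order, and this saves a factor $\kappa$.

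Several related ideas should be credited. A potential containing the dual increment is used for \eqref{problem} in \cite{XZXL}. In continuous time, the cancellation just mentioned goes back to Arrow, Hurwicz and Uzawa \cite{AHU}, and Brayton and Moser \cite{BM} added a quadratic form of the gradient to a saddle function to obtain Lyapunov functions for electrical networks. The geometric weights in Lemma \ref{lem:memory} are inspired by the multipliers of Zames and Falb \cite{ZF}. The K\L\ argument follows \cite{AB,BST,BN}.

Our contributions are the following.
\begin{enumerate}
\item GDA converges globally for $\sigma=1/L$ and $\tau\le1/(64\kappa L)$. It also converges for every fixed ratio $\sigma/\tau>\ell/\mu$ once the steps are small enough, and this threshold is exact (Remark \ref{rmk:steps} and Theorem \ref{thm:limit}). Under the K\L\ property the iterates have finite length (Theorem \ref{thm:KL}).

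\item With a ratio of order $\kappa$, the method finds an $\eps$-stationary point of $\cL$ in $O(\kappa\eps^{-2})$ iterations. With a ratio of order $\kappa^{3/2}$, it finds an $\eps$-stationary point of $\Phi$ in $O(\kappa^{3/2}\eps^{-2})$ iterations (Theorem \ref{thm:upper}). The starting point enters these bounds only through function values.

\item No choice of constant step sizes improves either bound (Theorem \ref{thm:lower}). For $\Phi$, the correct exponent of $\kappa$ therefore lies strictly between the two previously known ones.
\end{enumerate}

\subsection{Notations and preliminaries}

Norms are Euclidean, $\partial$ is the limiting subdifferential, and $z=(x,y)$. The following conditions are in force throughout.

\begin{assume}\label{ass:data}
\begin{enumerate}
\item[(i)] $g\colon\R^n\to\R\cup\{+\infty\}$ and $h\colon\R^m\to\R\cup\{+\infty\}$ are proper, convex and lower semicontinuous.
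\item[(ii)] $f\colon\R^n\times\R^m\to\R$ has an $L$-Lipschitz gradient. For some $\ell,\mu\in(0,L]$, all functions $f(\cdot,y)+\frac\ell2\|\cdot\|^2$ are convex and all functions $f(x,\cdot)+\frac\mu2\|\cdot\|^2$ are concave.
\item[(iii)] $\Phi_*:=\inf\Phi>-\infty$.
\end{enumerate}
\end{assume}

Let $y^*(x)$ be the maximizer of $f(x,\cdot)-h$ and $\phi(x)$ the maximal value, so that $\Phi=g+\phi$. It is well known that $y^*$ is $\kappa$-Lipschitz and that $\phi$ has the $2\kappa L$-Lipschitz gradient $\nabla\phi(x)=\nabla_xf(x,y^*(x))$; see \cite{LJJ,BB}. Thus $\partial\Phi=\partial g+\nabla\phi$. The function $\Phi+\frac\ell2\|\cdot\|^2$ is convex, being a supremum of convex functions. By strong concavity,
\begin{equation}\label{growth}
\tfrac\mu2\|y-y^*(x)\|^2\le\Phi(x)-\cL(x,y)\qquad\forall(x,y)\in\dom g\times\dom h.
\end{equation}

\begin{prop}\label{prop:res}
Let $a\in\partial g(x)+\nabla_xf(x,y)$ and $b\in\nabla_yf(x,y)-\partial h(y)$. Then, for all $x'\in\dom g$ and $y'\in\dom h$,
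\begin{align}
\cL(x',y)&\ge\cL(x,y)+\ip{a}{x'-x}-\tfrac\ell2\|x'-x\|^2,\label{subx}\\
\cL(x,y')&\le\cL(x,y)+\ip{b}{y'-y}-\tfrac\mu2\|y'-y\|^2.\label{suby}
\end{align}
Moreover,
\begin{equation}\label{resbound}
\Phi(x)-\cL(x,y)\le\frac{\|b\|^2}{2\mu},\qquad
\|y-y^*(x)\|\le\frac{\|b\|}{\mu},\qquad
\dist(0,\partial\Phi(x))\le\|a\|+\kappa\|b\|.
\end{equation}
\end{prop}

\begin{proof}
Relations \eqref{subx} and \eqref{suby} are subgradient inequalities. Maximizing \eqref{suby} over $y'$ gives the first bound in \eqref{resbound}, and \eqref{growth} then gives the second. The third follows because $a-\nabla_xf(x,y)+\nabla_xf(x,y^*(x))\in\partial\Phi(x)$.
\end{proof}

For $\tau>0$ and $0<\sigma\le1/L$ we set
\[
\bar\ell:=\ell+\tfrac32\sigma L^2+\tfrac12\tau L^2,\qquad
\bar\mu:=\big(1-\tfrac34\sigma L\big)\mu-\tfrac12\tau L^2.
\]
Since $t(1-\frac34t)\le\frac13$ for all $t$, we always have $\sigma\bar\mu\le\frac13$.

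\begin{prop}\label{prop:cancel}
Let $(d_x,d_y):=\nabla f(x+u,y+v)-\nabla f(x,y)$. Then
\[
-2\ip{u}{d_x}+2\ip{v}{d_y}+\tau\|d_x\|^2+\sigma\|d_y\|^2
\le2\bar\ell\|u\|^2-2\bar\mu\|v\|^2.
\]
\end{prop}

\begin{proof}
Mollification preserves Assumption \ref{ass:data}(ii) and approximates $\nabla f$ pointwise, so we may assume that $f$ is smooth. Averaging the Hessian over the segment gives
\[
d_x=Au+Bv,\qquad d_y=B^Tu-Cv,
\]
where $A\succeq-\ell I$, $\mu I\preceq C\preceq LI$ and $\|B\|\le L$. The terms containing $B$ cancel in
\[
-2\ip{u}{d_x}+2\ip{v}{d_y}=-2\ip{u}{Au}-2\ip{v}{Cv}.
\]
Furthermore, $\|d_x\|^2\le L^2(\|u\|^2+\|v\|^2)$ and
\[
\|d_y\|^2\le3\|B^Tu\|^2+\tfrac32\|Cv\|^2\le3L^2\|u\|^2+\tfrac32L\ip{v}{Cv}.
\]
Add these relations. The coefficient $\frac32\sigma L-2$ of $\ip{v}{Cv}$ is negative, so we may replace $\ip{v}{Cv}$ by $\mu\|v\|^2$.
\end{proof}

\section{Proximal gradient descent ascent with a step size ratio of order $\kappa$}

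\subsection{Formulation and choice of the parameters}

\begin{algo}\label{algo}
Choose $\tau,\sigma>0$ and $z^0=(x^0,y^0)\in\dom g\times\dom h$. For $k\ge0$ set
\begin{align*}
x^{k+1}&:=\prox_{\tau g}\big(x^k-\tau\nabla_xf(x^k,y^k)\big),\\
y^{k+1}&:=\prox_{\sigma h}\big(y^k+\sigma\nabla_yf(x^k,y^k)\big).
\end{align*}
\end{algo}

\begin{assume}\label{ass:steps}
It holds $\sigma\le1/L$, and there is $c>0$ such that
\[
\alpha:=1-\tfrac12\tau L-c\tau\bar\ell>0,\qquad
\beta:=c\sigma\bar\mu-1-\tfrac12\sigma L>0.
\]
We put $\delta:=\min\{\alpha,\beta\}$.
\end{assume}

\begin{rmk}\label{rmk:steps}
\begin{enumerate}
\item[(i)] Let $\sigma=1/L$, $\tau\le1/(64\kappa L)$ and $c=10\kappa$. Then $\bar\mu\ge\mu/5$ and $\bar\ell\le3L$. Hence $\alpha\ge1-\frac1{128}-\frac{30}{64}>\frac12$ and $\beta\ge\frac12$. Assumption \ref{ass:steps} holds with $\delta\ge\frac12$.

\item[(ii)] Fix $r>\ell/\mu$ and $\gamma\in(1/\mu,r/\ell)$, and let $\tau=\sigma/r$ and $c=\gamma/\sigma$. As $\sigma\to0$, we have $\alpha\to1-\gamma\ell/r>0$ and $\beta\to\gamma\mu-1>0$. So Assumption \ref{ass:steps} holds for all $\sigma$ below a bound that depends only on $r,\ell,\mu,L$.

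\item[(iii)] The threshold $\ell/\mu$ is exact, as quadratics of the type used in \cite{LFDJ} show. Let $L>\ell+\mu$, $g=h=0$ and $f(x,y)=-\frac\ell2x^2+Bxy-\frac\mu2y^2$. If $B^2$ is slightly larger than $\ell\mu$, then Assumption \ref{ass:data} holds and $\Phi$ is strongly convex. The iteration is linear, with determinant
\[
1+\tau\ell-\sigma\mu+\tau\sigma(B^2-\ell\mu).
\]
This exceeds $1$ whenever $\sigma/\tau\le\ell/\mu$. Some orbits are then unbounded, however small the steps are.
\end{enumerate}
\end{rmk}

\subsection{Preliminaries of the convergence analysis}

For $k\ge0$ we write $u^k:=x^{k+1}-x^k$, $v^k:=y^{k+1}-y^k$ and $\cL_k:=\cL(x^k,y^k)$. We define the \emph{residuals}
\[
a^{k+1}:=\nabla_xf(z^{k+1})-\nabla_xf(z^k)-\frac{u^k}{\tau},\qquad
b^{k+1}:=\nabla_yf(z^{k+1})-\nabla_yf(z^k)+\frac{v^k}{\sigma}.
\]
The optimality conditions of the two proximal steps say that
\begin{equation}\label{incl}
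a^k\in\partial g(x^k)+\nabla_xf(z^k),\qquad
b^k\in\nabla_yf(z^k)-\partial h(y^k)\qquad\forall k\ge1.
\end{equation}
If $g=h=0$, then $(a^k,b^k)=\nabla f(z^k)$. For $k\ge1$ the \emph{regularized saddle function} is
\[
\F_k:=\cL_k+\frac c2N_k,\qquad\text{where}\quad N_k:=\tau\|a^k\|^2+\sigma\|b^k\|^2.
\]
It depends only on $z^k$ and $z^{k-1}$. We begin with the joint recursion for the increments.

\begin{lem}\label{lem:rec}
Let $\sigma\le1/L$. Then
\begin{align}
&\|u^k\|\le\tau\|a^k\|,\qquad\|v^k\|\le\sigma\|b^k\|&&\forall k\ge1,\label{uv}\\
&N_{k+1}\le(1+2\tau\bar\ell)\frac{\|u^k\|^2}{\tau}+(1-2\sigma\bar\mu)\frac{\|v^k\|^2}{\sigma}&&\forall k\ge0.\label{rec}
\end{align}
\end{lem}

\begin{proof}
By \eqref{incl},
\[
x^k=\prox_{\tau g}\big(x^k-\tau\nabla_xf(z^k)+\tau a^k\big),\qquad
y^k=\prox_{\sigma h}\big(y^k+\sigma\nabla_yf(z^k)-\sigma b^k\big).
\]
Proximal operators are nonexpansive, which gives \eqref{uv}. For \eqref{rec}, expand the squares in $N_{k+1}$ and apply Proposition \ref{prop:cancel} to the points $z^k$ and $z^{k+1}$.
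\end{proof}

\begin{lem}\label{lem:decrease}
Under Assumption \ref{ass:steps}, for every $k\ge1$,
\begin{equation}\label{decrease}
\F_{k+1}+\delta N_k\le\F_k
\qquad\text{and}\qquad
\Phi(x^k)\le\F_k\le\Phi(x^k)+\frac c2N_k.
\end{equation}
\end{lem}

\begin{proof}
We use the subgradient of $g$ at $x^{k+1}$ and the subgradient of $h$ at $x^k$'s partner $y^k$, both given by \eqref{incl}:
\begin{align}
g(x^{k+1})-g(x^k)&\le-\ip{\nabla_xf(z^k)}{u^k}-\|u^k\|^2/\tau,\label{gstep}\\
h(y^k)-h(y^{k+1})&\le\ip{b^k-\nabla_yf(z^k)}{v^k}.\notag
\end{align}
Together with the descent lemma for $f$, they yield
\begin{equation}\label{Lstep}
\cL_{k+1}-\cL_k\le-\frac{\|u^k\|^2}{\tau}+\ip{b^k}{v^k}+\frac L2\big(\|u^k\|^2+\|v^k\|^2\big).
\end{equation}
By \eqref{uv}, the numbers $S:=\tau\|a^k\|^2-\|u^k\|^2/\tau$ and $T:=\sigma\|b^k\|^2-\|v^k\|^2/\sigma$ are nonnegative. Young's inequality gives $\ip{b^k}{v^k}\le\|v^k\|^2/\sigma+T/2$, and \eqref{rec} reads
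\[
N_{k+1}-N_k\le-S-T+2\bar\ell\|u^k\|^2-2\bar\mu\|v^k\|^2.
\]
Multiplying this by $c/2$ and adding \eqref{Lstep}, we obtain
\[
\F_{k+1}-\F_k\le-\alpha\frac{\|u^k\|^2}{\tau}-\beta\frac{\|v^k\|^2}{\sigma}-\frac c2S-\frac{c-1}2T.
\]
From $\beta>0$ and $\sigma\bar\mu\le\frac13$ we get $c>3$. Therefore $\alpha<1<\frac c2$ and $\beta<\frac c3-1<\frac{c-1}2$. The right-hand side is thus at most $-\alpha\tau\|a^k\|^2-\beta\sigma\|b^k\|^2\le-\delta N_k$.

Finally, $c\sigma\mu\ge c\sigma\bar\mu>1$. By \eqref{resbound}, $\Phi(x^k)\le\cL_k+\frac{c\sigma}2\|b^k\|^2\le\F_k$. The remaining inequality follows from $\cL_k\le\Phi(x^k)$.
\end{proof}

The first convergence result needs no boundedness hypothesis.

\begin{thm}\label{thm:limit}
Under Assumption \ref{ass:steps} the following statements hold.
\begin{enumerate}
\item[(i)] $\sum_{k\ge1}N_k<+\infty$, $\dist(0,\partial\Phi(x^k))\to0$ and $y^k-y^*(x^k)\to0$.
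\item[(ii)] $\F_k$ and $\Phi(x^k)$ converge to a common limit $\F_*\in\R$. If $\Phi$ is coercive, then $\{z^k\}$ is bounded.
\item[(iii)] Every cluster point $\bar x$ of $\{x^k\}$ satisfies $0\in\partial\Phi(\bar x)$ and $\Phi(\bar x)=\F_*$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{decrease}, $\F_k$ is nonincreasing and bounded below by $\Phi_*$, and $N_k$ is summable. Now (i) follows from \eqref{resbound}. Statement (ii) follows from \eqref{decrease}, (i) and the Lipschitz continuity of $y^*$.

For (iii), take $w^k\in\partial\Phi(x^k)$ with $w^k\to0$. For every $x$,
\[
\Phi(x)\ge\Phi(x^k)+\ip{w^k}{x-x^k}-\tfrac\ell2\|x-x^k\|^2.
\]
Passing to the limit along a subsequence gives $\Phi(x)\ge\F_*-\frac\ell2\|x-\bar x\|^2$. Lower semicontinuity gives $\Phi(\bar x)\le\F_*$. These two facts imply both claims.
\end{proof}

\subsection{Convergence analysis under Kurdyka--\L ojasiewicz assumptions}

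A proper lower semicontinuous function $H$ is a \emph{K\L\ function} if the following holds at each $\bar w\in\dom\partial H$. There are $\eta>0$, a neighbourhood $U$ of $\bar w$ and a continuous concave function $\varphi\colon[0,\eta)\to[0,+\infty)$, with $\varphi(0)=0$ and with a positive continuous derivative on $(0,\eta)$, such that
\begin{equation}\label{KL}
\varphi'\big(H(w)-H(\bar w)\big)\dist(0,\partial H(w))\ge1
\quad\text{if }w\in U\text{ and }0<H(w)-H(\bar w)<\eta.
\end{equation}
If $H$ is constant on a compact set $\Omega\subseteq\dom\partial H$, then \eqref{KL} holds for all $\bar w\in\Omega$ with one $\eta$, one $\varphi$ and one neighbourhood $U$ of $\Omega$ \cite[Lemma 6]{BST}.

We use $H(x,t):=\Phi(x)+t^2$ on $\R^n\times\R$. This is a K\L\ function if, for instance, $f$, $g$ and $h$ are semialgebraic.

\begin{thm}\label{thm:KL}
Let Assumption \ref{ass:steps} hold, let $\{x^k\}$ be bounded and let $H$ be a K\L\ function.
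\begin{enumerate}
\item[(i)] It holds $\sum_k\|z^{k+1}-z^k\|<+\infty$, and $z^k$ converges to a point $\bar z=(\bar x,y^*(\bar x))$ with $0\in\partial\Phi(\bar x)$.
\item[(ii)] Suppose that $|\Phi(x)-\Phi(\bar x)|^\vartheta\le C_0\dist(0,\partial\Phi(x))$ near $\bar x$, with $\vartheta\in[\frac12,1)$. If $\vartheta=\frac12$, the convergence is R-linear. Otherwise $\|z^k-\bar z\|=O(k^{-(1-\vartheta)/(2\vartheta-1)})$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\E_k:=\F_k-\F_*$. If some $\E_k$ vanishes, then the sequence is eventually constant, by \eqref{decrease} and \eqref{uv}. So assume that all $\E_k$ are positive.

(i) Put $t_k:=(\F_k-\Phi(x^k))^{1/2}$, so that $H(x^k,t_k)=\F_k$. By \eqref{resbound} and \eqref{decrease}, $t_k\to0$ and $\dist(0,\partial H(x^k,t_k))\le C_1\sqrt{N_k}$ for a constant $C_1$. By Theorem \ref{thm:limit}, the cluster points of $(x^k,t_k)$ form a compact set of critical points on which $H=\F_*$. Hence $C_1\varphi'(\E_k)\sqrt{N_k}\ge1$ for large $k$. Concavity of $\varphi$ gives
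\begin{equation}\label{length}
\varphi(\E_k)-\varphi(\E_{k+1})\ge\varphi'(\E_k)\,\delta N_k\ge\frac{\delta}{C_1}\sqrt{N_k}.
\end{equation}
Since $\|z^{k+1}-z^k\|^2\le\max\{\tau,\sigma\}N_k$, the length is finite. Theorem \ref{thm:limit} identifies the limit.

(ii) We have $\E_k\le|\Phi(x^k)-\Phi(\bar x)|+\frac c2N_k$, so $\E_k^\vartheta\le C_2\sqrt{N_k}$ for large $k$. Thus \eqref{length} holds with $\varphi(t)$ a multiple of $t^{1-\vartheta}$, and $\|z^k-\bar z\|=O(\E_k^{1-\vartheta})$. Also $\E_k-\E_{k+1}\ge\delta C_2^{-2}\E_k^{2\vartheta}$. For $\vartheta=\frac12$ this is geometric decay. For $\vartheta>\frac12$, convexity of $t\mapsto t^{1-2\vartheta}$ gives
\[
\E_{k+1}^{1-2\vartheta}-\E_k^{1-2\vartheta}\ge(2\vartheta-1)\delta C_2^{-2},
\]
whence $\E_k=O(k^{-1/(2\vartheta-1)})$.
\end{proof}

\section{Sharp complexity bounds}

We measure the quality of the starting point by the \emph{initial gap}
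\[
\Delta:=\big(\Phi(x^0)-\Phi_*\big)+\big(\Phi(x^0)-\cL(x^0,y^0)\big).
\]
The upper bounds use the parameters of Remark \ref{rmk:steps}(i).

\begin{assume}\label{ass:rates}
It holds $\sigma=1/L$, $\tau\le1/(64\kappa L)$ and $c=10\kappa$.
\end{assume}

\subsection{Two technical lemmas}

A direct estimate only gives $\F_1-\Phi_*=O(\kappa\Delta)$. Summing \eqref{decrease} from $k=1$ would therefore lose the factor $\kappa$ that we have gained. We show that $\F_k-\Phi_*$ falls to $O(\Delta)$ within $O(\kappa\ln(2\kappa))$ iterations.

In this subsection we add a constant to $f$ so that $\Phi_*=0$. We write
\[
G:=\Phi(x^0)-\cL_0,\qquad
R_{jk}:=\cL(x^j,y^k),\qquad
P_k:=\cL(x^{k+1},y^k),\qquad
Q_k:=\cL(x^k,y^{k+1}).
\]
Thus $\Delta=\Phi(x^0)+G$.

The point $x^{k+1}$ minimizes the $\frac1\tau$-strongly convex function
\[
x\mapsto g(x)+f(z^k)+\ip{\nabla_xf(z^k)}{x-x^k}+\tfrac1{2\tau}\|x-x^k\|^2-h(y^k).
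\]
Since $\tau\le1/L$, this function lies between $\cL(\cdot,y^k)$ and $\cL(\cdot,y^k)+\frac{1+\tau\ell}{2\tau}\|\cdot-x^k\|^2$. The same reasoning applies to the ascent step, with $1-\sigma\mu$ in place of $1+\tau\ell$. Consequently, for all $j,k\ge0$,
\begin{align}
P_k-R_{jk}&\le\frac{1+\tau\ell}{2\tau}\|x^j-x^k\|^2-\frac1{2\tau}\|x^j-x^{k+1}\|^2,\label{threex}\\
R_{jk}-Q_j&\le\frac{1-\sigma\mu}{2\sigma}\|y^k-y^j\|^2-\frac1{2\sigma}\|y^k-y^{j+1}\|^2.\label{threey}
\end{align}
Taking $j=k$ in \eqref{threey} gives
\begin{equation}\label{ascent}
\cL_k+\frac{\|v^k\|^2}{2\sigma}\le Q_k.
\end{equation}

\begin{lem}\label{lem:first}
Under Assumption \ref{ass:rates}, $\F_1\le26\kappa\Delta$, and $\sum_{k=0}^K(Q_k-P_k)\le84\kappa\Delta$ for every $K\ge0$.
\end{lem}

\begin{proof}
Inequality \eqref{gstep} also holds for $k=0$. We combine it with the descent lemma for $\phi$, Young's inequality and \eqref{growth}:
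\begin{align*}
\Phi(x^1)-\Phi(x^0)
&\le L\|y^0-y^*(x^0)\|\,\|u^0\|+\Big(\kappa L-\frac1\tau\Big)\|u^0\|^2\\
&\le G+\Big(\frac32\kappa L-\frac1\tau\Big)\|u^0\|^2
\le G-\frac{\|u^0\|^2}{2\tau}.
\end{align*}
Hence $\Phi(x^1)\le\Delta$ and $\|u^0\|^2/\tau\le2\Delta$. Since $Q_0\le\Phi(x^0)$, inequality \eqref{ascent} gives $\|v^0\|^2/\sigma\le2\Delta$. By \eqref{rec}, $N_1\le(4+12\tau L)\Delta\le5\Delta$. Now \eqref{decrease} yields
\[
\F_1\le\Delta+25\kappa\Delta\le26\kappa\Delta,\qquad
\sum_{k\ge1}N_k\le2\F_1\le52\kappa\Delta.
\]

For $k\ge1$, relations \eqref{subx}, \eqref{suby} and \eqref{uv} give $Q_k\le\cL_k+\sigma\|b^k\|^2$ and $P_k\ge\cL_k-\frac32\tau\|a^k\|^2$. So $Q_k-P_k\le\frac32N_k$, and these terms contribute at most $78\kappa\Delta$.

For $k=0$, the functions $g$ and $h$ cancel in $\cL_0+\cL_1-P_0-Q_0$. What remains is a mixed second difference of $f$, which is at most $L\|u^0\|\,\|v^0\|\le2\Delta$. By \eqref{resbound}, $-\cL_1\le\|b^1\|^2/(2\mu)\le\frac\kappa2N_1$. Therefore
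\[
Q_0-P_0\le2Q_0-\cL_0-\cL_1+2\Delta\le\Delta+\tfrac52\kappa\Delta+2\Delta\le6\kappa\Delta.\qedhere
\]
\end{proof}

The next lemma compares each iterate with all of its predecessors.

\begin{lem}\label{lem:memory}
Let Assumption \ref{ass:rates} hold and put $k_0:=1+\lceil10\kappa\ln(26\kappa)\rceil$. Then
\begin{equation}\label{sumN}
\sum_{k\ge k_0}N_k\le24\Delta.
\end{equation}
\end{lem}

\begin{proof}
Set $\theta:=1/(10\kappa)$, $\lambda:=1-\theta$ and $K:=k_0-1$. Then
\[
\lambda(1+\tau\ell)\le1,\qquad1-\sigma\mu\le\lambda,\qquad2\kappa\le\lambda/\theta.
\]
Multiply \eqref{threex} by $\lambda^{k-j}$ and sum over $k$. By the first of these three relations, each positive term is absorbed by the preceding negative one, and the first positive term is zero. So
\begin{equation}\label{sumx}
\sum_{k=j}^K\lambda^{k-j}(P_k-R_{jk})\le0\qquad(0\le j\le K).
\end{equation}
Next multiply \eqref{threey} by $\lambda^{k-j}$ and sum over $j=0,\dots,k$. By the second relation, the resulting right-hand side is at most $\lambda^k\|y^k-y^0\|^2/(2\sigma)$. Using \eqref{growth} at $x^0$, we find
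\[
\frac{\|y^k-y^0\|^2}{2\sigma}
\le L\|y^k-y^*(x^0)\|^2+L\|y^0-y^*(x^0)\|^2
\le2\kappa(\Delta-R_{0k}).
\]
With the third relation this gives
\begin{equation}\label{sumy}
\sum_{j=0}^k\lambda^{k-j}(R_{jk}-Q_j)\le\frac{\lambda^{k+1}}{\theta}(\Delta-R_{0k})\qquad(0\le k\le K).
\end{equation}

Add all the inequalities \eqref{sumx} and \eqref{sumy}. Then add \eqref{sumx} for $j=0$ once more, with the factor $\lambda/\theta$. All terms $R_{jk}$ cancel, and we are left with
\[
\sum_{0\le j\le k\le K}\lambda^{k-j}(P_k-Q_j)+\sum_{k=0}^K\frac{\lambda^{k+1}}{\theta}P_k\le\frac{\Delta}{\theta^2}.
\]
The coefficient of $P_k$ is $1/\theta$, and that of $Q_j$ is $-(1-\lambda^{K+1-j})/\theta$. We multiply by $\theta^2$ and use Lemma \ref{lem:first}:
\[
\theta\sum_{j=0}^K\lambda^{K+1-j}Q_j\le\Delta+\theta\sum_{k=0}^K(Q_k-P_k)\le9.4\,\Delta.
\]
Since $Q_0\ge\cL_0\ge-\Delta$, $\theta\le0.1$ and $\lambda\ge0.9$, it follows that
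\[
\theta\sum_{j=1}^K\lambda^{K-j}Q_j\le11\Delta.
\]

Finally, $\frac12N_k=\theta(\F_k-\cL_k)$. So \eqref{decrease} and \eqref{ascent} give $\F_{k+1}\le\lambda\F_k+\theta Q_k$ for $k\ge1$. Iterating, we obtain
\[
\F_{k_0}\le\lambda^K\F_1+11\Delta\le26\kappa e^{-\theta K}\Delta+11\Delta\le12\Delta.
\]
Summing \eqref{decrease} from $k_0$ on proves \eqref{sumN}.
\end{proof}

\subsection{Upper bounds}

\begin{thm}\label{thm:upper}
Let $\sigma=1/L$, $\eps>0$ and $k_0=1+\lceil10\kappa\ln(26\kappa)\rceil$.
\begin{enumerate}
\item[(i)] If $\tau=1/(64\kappa L)$, then the residuals \eqref{incl} satisfy $\|a^k\|^2+\kappa\|b^k\|^2\le\eps^2$ for some $k$ with
\[
1\le k\le k_0+1536\,\frac{\kappa L\Delta}{\eps^2}.
\]
\item[(ii)] If $\tau=1/(64\kappa^{3/2}L)$, then $\dist(0,\partial\Phi(x^k))\le\eps$ for some $k$ with
\[
1\le k\le k_0+\lceil64\kappa^{3/2}\rceil+3100\,\frac{\kappa^{3/2}L\Delta}{\eps^2}.
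\]
\end{enumerate}
\end{thm}

\begin{proof}
(i) Here $\|a^k\|^2+\kappa\|b^k\|^2\le N_k/\tau$. By \eqref{sumN}, the sum of these quantities over $k\ge k_0$ is at most $1536\kappa L\Delta$.

(ii) Let $k_1:=k_0+\lceil1/(\tau L)\rceil$. By \eqref{sumN}, some $j\in[k_0,k_1)$ satisfies $N_j\le24\tau L\Delta$. From \eqref{uv}, \eqref{rec}, $\bar\ell\le3L$ and $\frac1{5\kappa}\le\sigma\bar\mu\le\frac13$ we get
\[
\frac{2\sigma}{5\kappa}\|b^k\|^2\le N_k-N_{k+1}+6\tau LN_k\qquad\forall k\ge1.
\]
Summing over $k\ge j$ and using \eqref{sumN} again gives $\sum_{k\ge k_1}\|b^k\|^2\le420\kappa\tau L^2\Delta$. By \eqref{resbound},
\begin{equation}\label{tradeoff}
\sum_{k\ge k_1}\dist(0,\partial\Phi(x^k))^2
\le2\sum_{k\ge k_1}\big(\|a^k\|^2+\kappa^2\|b^k\|^2\big)
\le\Big(\frac{48}{\tau}+840\kappa^3\tau L^2\Big)\Delta.
\end{equation}
For the given $\tau$, the right-hand side is at most $3100\kappa^{3/2}L\Delta$.
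\end{proof}

\begin{rmk}
The iterate found in (i) is close to a nearly stationary point of $\Phi$; compare \cite{YOLH}. Let $\hat x$ minimize the $L$-strongly convex function $\Phi+L\|\cdot-x^k\|^2$, and let $d:=\|\hat x-x^k\|$. By \eqref{subx} and \eqref{resbound},
\[
\Phi(x^k)-\tfrac32Ld^2\ge\Phi(\hat x)\ge\cL(\hat x,y^k)
\ge\Phi(x^k)-\frac{\|b^k\|^2}{2\mu}-\|a^k\|d-\tfrac12Ld^2.
\]
Hence $L^2d^2\le\|a^k\|^2+\kappa\|b^k\|^2\le\eps^2$ and $\dist(0,\partial\Phi(\hat x))\le2Ld\le2\eps$. The additional factor $\sqrt\kappa$ in (ii) is the cost of asking for stationarity at the iterate itself.
\end{rmk}

\subsection{Lower bounds}

Both bounds of Theorem \ref{thm:upper} are optimal, even for smooth problems in small dimension and for step sizes that depend on $\eps$. Part (i) of the next theorem is in the spirit of \cite{LFDJ,MDLM}. Part (ii) uses a helical valley which keeps the method in resonance. It shows that the second term in \eqref{tradeoff} reflects a real phenomenon.

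\begin{thm}\label{thm:lower}
There are absolute constants $\kappa_0,c_0>0$ with the following property. For all $L,\mu,\Delta_0>0$ with $\kappa=L/\mu\ge\kappa_0$ there is $\eps_0>0$ such that, for every $\eps\in(0,\eps_0]$ and all $\tau,\sigma>0$, each of the following occurs for some problem and starting point:
\begin{enumerate}
\item[(i)] $\|\nabla f(z^k)\|>\eps$ for all $1\le k\le c_0\kappa L\Delta_0/\eps^2$;
\item[(ii)] $\|\nabla\Phi(x^k)\|>\eps$ for all $1\le k\le c_0\kappa^{3/2}L\Delta_0/\eps^2$.
\end{enumerate}
The problems satisfy Assumption \ref{ass:data} with $g=h=0$, $\ell=L$, $n\le3$ and $m\le2$, and the initial gap is at most $\Delta_0$.
\end{thm}

\begin{proof}
We may multiply $f$, $\eps$ and $\Delta_0$ by a common factor and divide the step sizes by it. This changes neither the iterates nor $L\Delta_0/\eps^2$. So we assume $L=4$, and thus $\kappa=4/\mu$.

By \emph{rescaling by $t>0$} we mean replacing $f$ by $t^2f(\cdot/t)$ and $z^0$ by $tz^0$. This preserves $L$ and $\mu$. It multiplies the iterates and their gradients by $t$, and $\Delta$ by $t^2$.

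Identify $\R^2$ with $\C$, keeping the real inner product. Fix a smooth map $\chi\colon\C\to\C$ and a number $\Gamma\ge1$ such that
\[
\chi(y)=y\ \text{ for }|y|\le2,\qquad
|\chi|\le\Gamma,\qquad\|D\chi\|\le\Gamma,\qquad
\|\nabla^2\ip{w}{\chi(\cdot)}\|\le\tfrac12\ \text{ for }|w|=1.
\]
One can take $\chi=t\chi_0(\cdot/t)$ with $t$ large, where $\chi_0$ is smooth, compactly supported and equal to the identity near $0$. Choose $\kappa_0$ so that $\mu\le(10\Gamma)^{-4}$.

For $\eta,S>0$ define $p=p_{\eta,S}\colon\R\to\R$ by
\[
p(0)=0,\qquad p'(s)=\min\big\{0,\max\{-\eta,\,s-S-\eta\}\big\}.
\]
Then $p'$ is $1$-Lipschitz, $p'=-\eta$ on $(-\infty,S]$, and $\inf p=-\eta S-\eta^2/2$.

\medskip
\emph{The slope.} Let $f(x,y)=p(x)-\frac\mu2y^2$ with $\eta=2\eps$ and $\eta S=\Delta_0/2$, and start at the origin. For small $\eps$ we have $\Delta\le\Delta_0$. As long as $x^k=k\tau\eta\le S$, both gradients have norm $2\eps$. Thus
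\begin{equation}\label{slope}
\|\nabla f(z^k)\|=\|\nabla\Phi(x^k)\|=2\eps
\qquad\text{for all }k\le\frac{\Delta_0}{8\tau\eps^2}.
\end{equation}
We now distinguish three cases.

\medskip
\emph{Case 1: $\tau\le\mu^{3/2}$.} Both statements follow from \eqref{slope}.

\medskip
\emph{Case 2: $\tau>\mu^{3/2}$, and either $\sigma\mu\le\tau$ or $\sigma\ge2$.} On $\C\times\C$ let
\[
f(x,y)=\tfrac A2|x|^2+\ip{x}{y}-\tfrac C2|y|^2,
\]
with $(A,C)=(-1,\mu)$ if $\sigma\mu\le\tau$, and $(A,C)=(0,2)$ otherwise. The Hessian is invertible and has norm at most $4$. Moreover, $\Phi(x)=\frac12(A+1/C)|x|^2$ with $A+1/C\ge\frac12$. The iteration matrix is
\[
\begin{pmatrix}1-\tau A&-\tau\\ \sigma&1-\sigma C\end{pmatrix}.
\]
For the first choice its determinant is $1+\tau-\sigma\mu+\tau\sigma(1-\mu)>1$. For the second its trace is at most $-2$. In both cases it has an eigenvalue of modulus at least $1$.

Let $z^0\in\C^2$ be a corresponding unit eigenvector. Then $\|z^k\|\ge1$ and $|x^k|$ is nondecreasing. From $\tau y^0=x^0-x^1-\tau Ax^0$ we get
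\[
1\le|x^0|+|y^0|\le(2+2/\tau)|x^1|.
\]
Hence $|x^k|\ge\mu^{3/2}/4$ for $k\ge1$. So both gradient norms are bounded below for $k\ge1$, and $\Delta$ is bounded above, by positive constants that depend only on $\mu$. After rescaling, and for $\eps_0$ small, we have $\Delta\le\Delta_0$ while both norms exceed $\eps$ for every $k\ge1$.

\medskip
\emph{Case 3: $\mu^{3/2}<\tau<\sigma\mu$ and $\sigma<2$.} Here $\tau<2\mu$, so \eqref{slope} proves (i). For (ii), choose $\psi\in(0,\pi)$ such that $\zeta:=e^{i\psi}$ satisfies $|1-\zeta|^2=\tau\sigma$. Put
\[
\rho:=2\mu-\tau\in(0,2\mu),\qquad
\omega:=(2\mu\Gamma)^{-1/2},\qquad
\eta:=\frac{\psi}{\omega\tau}.
\]
Since $\psi\le\frac\pi2\sqrt{\tau\sigma}$, we have
\begin{equation}\label{drop}
\tau\eta^2\le\tfrac{\pi^2}{2}\sigma\mu\Gamma\le10\mu\Gamma.
\end{equation}
For $x=(s,\xi)\in\R\times\C$ and $y\in\C$, and with $S$ still to be chosen, define
\[
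f(s,\xi,y):=p_{\eta,S}(s)+\ip{\xi}{y}-\mu|y|^2+\rho\ip{e^{i\omega s}}{\chi(y)}.
\]

We first check Assumption \ref{ass:data}(ii). The $yy$-block of the Hessian of $f-p$ lies between $-3\mu I$ and $-\mu I$. The $ss$-entry has modulus at most $\rho\omega^2\Gamma\le1$. So the block diagonal part has norm at most $1$. The $\xi y$-block is the identity, and the $sy$-block has norm at most $\rho\omega\Gamma\le\sqrt{2\mu\Gamma}\le1$. Taking $p$ into account, $\nabla f$ is $4$-Lipschitz, and $f$ is $\mu$-strongly concave in $y$.

We claim that, for $0\le k\le S/(\tau\eta)$, the formulas
\[
s^k=k\tau\eta,\qquad\xi^k=\frac{1-\bar\zeta}{\sigma}\,\zeta^k,\qquad y^k=\zeta^k
\]
describe an orbit of Algorithm \ref{algo}, where $\zeta^k$ denotes a power. Indeed, $e^{i\omega s^k}=\zeta^k=y^k$, and $\chi$ is the identity near $y^k$. Using $\tau\sigma=(1-\zeta)(1-\bar\zeta)=2-\zeta-\bar\zeta$, we find
\begin{align*}
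-\tau\,\partial_sf(z^k)&=\tau\eta-\tau\rho\omega\ip{i\zeta^k}{\zeta^k}=\tau\eta,\\
-\tau\nabla_\xi f(z^k)&=-\tau\zeta^k=(\zeta-1)\xi^k,\\
\sigma\nabla_yf(z^k)&=\sigma\xi^k+\sigma(\rho-2\mu)\zeta^k=(1-\bar\zeta-\tau\sigma)\zeta^k=(\zeta-1)y^k.
\end{align*}
This proves the claim.

Along this orbit the gradient of $\Phi$ stays large. We have $\nabla_\xi\Phi(x)=y^*(x)$, and $y^*=y^*(x)$ solves $2\mu y^*=\xi+\rho\,D\chi(y^*)^Te^{i\omega s}$. Since $|\xi^k|^2=\tau/\sigma>\mu^{3/2}/2$ and $\Gamma\le\mu^{-1/4}/10$,
\begin{equation}\label{large}
\|\nabla\Phi(x^k)\|\ge\frac{|\xi^k|}{2\mu}-\Gamma>\frac14\mu^{-1/4}.
\end{equation}

It remains to bound the initial gap. As $\rho\Gamma\le1$,
\[
\Big|\Phi(s,\xi)-p(s)-\frac{|\xi|^2}{4\mu}\Big|\le1.
\]
Hence $\Phi_*\ge-\eta S-\eta^2/2-1$. From $|\xi^0|^2<\mu$ we get $\Phi(x^0)\le\frac54$ and $f(z^0)\ge-1$. Using \eqref{drop} and $\tau>\mu^{3/2}$, we conclude that
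\[
\Delta\le\eta S+5+5\Gamma\mu^{-1/2}.
\]

Now put $t:=4\mu^{1/4}\eps$, choose $S$ with $\eta S=\Delta_0/(2t^2)$, and rescale by $t$. The initial gap is then at most $\Delta_0$, provided $\eps_0$ is small in terms of $\mu$ and $\Delta_0$. By \eqref{large}, $\|\nabla\Phi(x^k)\|>\eps$ for all $k\le S/(\tau\eta)$. Finally, \eqref{drop} gives
\[
\frac{S}{\tau\eta}=\frac{\eta S}{\tau\eta^2}\ge\frac{\Delta_0}{320\,\Gamma\mu^{3/2}\eps^2}.
\]
Since $\kappa=4/\mu$ and $\Gamma$ is an absolute constant, (ii) follows.
\end{proof}

\begin{rmk}
The results concern simultaneous updates with exact gradients and constant step sizes. We make no claim about alternating updates, stochastic gradients or variable step sizes. Strong concavity is used in Proposition \ref{prop:cancel} through the bound $C\succeq\mu I$, so the argument does not cover problems that satisfy only a Polyak--\L ojasiewicz inequality in $y$.
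\end{rmk}

\end{document}
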